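\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

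\title{Degree-robust block preconditioners for a mass-conserving mixed stress formulation of Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Park, and Wang recently analyzed block diagonal and block triangular preconditioners for the mass-conserving mixed stress discretization of Stokes flow. Their theory requires a fixed polynomial degree, a fixed positive augmentation parameter $\eta$, and, in the triangular case, a smallness condition on the diagonal blocks. We remove all three restrictions. With blocks built from vertex-patch solves and a low-order coarse problem, MINRES and GMRES converge at rates independent of the mesh size, the viscosity, the polynomial degree, and $\eta\in[0,\infty)$, on shape-regular meshes in two and three dimensions. The GMRES bound holds for block tridiagonal saddle point systems with any number of blocks and needs only spectral equivalence. Its rate is sharp up to an absolute constant.
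\end{abstract}

\noindent\textbf{Keywords.} mass-conserving mixed stress formulation, block preconditioners, double saddle point systems, $p$-robustness, GMRES

\noindent\textbf{AMS subject classifications.} 65F08, 65F10, 65N30, 65N55, 76D07

\section{Introduction}
This paper concerns preconditioners for the mass-conserving mixed stress (MCS) method with weakly imposed symmetry~\cite{GLS}. The method discretizes the Stokes problem
\[
-\dv(\nu\varepsilon(u))+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $\Omega\subset\RR^d$, $d=2,3$, is a bounded connected Lipschitz polyhedron, $\nu>0$ is constant, and $\varepsilon(u)=\sym\nabla u$. It yields an exactly divergence-free velocity, at the price of a double saddle point system for the stress, velocity, vorticity, and pressure.

Hu, Park, and Wang~\cite{HPW} proposed block diagonal and block triangular preconditioners for this system and proved their robustness in the mesh size $h$ and in $\nu$. Their analysis has three restrictions. First, it needs an augmented Lagrangian term with a fixed parameter $\eta>0$; the case $\eta=0$ works in their experiments and is left open. Second, the triangular preconditioner is covered only when two of its blocks are accurate enough to satisfy a smallness condition, which is not enforced in the experiments. Third, the polynomial degree $k$ is fixed and the mesh is quasi-uniform. We remove these restrictions.

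For the block diagonal case, we start from an ideal preconditioner. Its spectrum lies in explicit intervals for every $\eta\ge0$, every $k$, and every simplicial mesh (Theorem~\ref{Thm:ideal}). We then replace its blocks by additive Schwarz preconditioners, losing only constants that depend on shape regularity (Theorem~\ref{Thm:diagonal}). Independence of $k$ is the main difficulty, and it rests on two new tools. One is a degree-independent Korn inequality for the matrix bubbles that enrich the stress space. The other is a partition of unity that preserves the polynomial degree.

For the block triangular case, we show that a norm equivalence with constants $\alpha\le1\le\Gamma$ is enough. GMRES then reduces the residual by a factor $C\,\Gamma\exp(-i\alpha/(126\Gamma))$ in $i$ steps (Theorem~\ref{Thm:GMRES}). The exponent has the same order as in the classical bound for MINRES, and this order cannot be improved. The field-of-values (FOV) conditions used in~\cite{HPW} can fail in the inner product chosen there, but they always hold in an equivalent one.

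We now relate these results to earlier work. For fixed $k$, the block diagonal case $\eta=0$ could also be treated by standard operator preconditioning~\cite{MW}. Eigenvalue bounds of the type in Theorem~\ref{Thm:ideal} appear in~\cite{SZ,BG}. The closest degree-explicit result is that of Kogler, Lederer, and Sch\"oberl~\cite{KLS}. For the condensed velocity block of a related MCS method they obtain the condition number bound $\gamma(\log k)^3$, where $\gamma$ compares the MCS energy with a hybrid discontinuous Galerkin norm. Degree robustness of vertex patches for conforming elements was proved in~\cite{SMPZ} by a different construction. For triangular preconditioners, FOV analyses such as~\cite{KS,LW,HPW} impose scaling or accuracy conditions on inexact blocks, and~\cite{SSR} treats $2\times2$ systems with one exact block. Eigenvalues of inexactly preconditioned systems have been located in~\cite{Notay,BBMH,BFM}, but eigenvalues alone do not bound GMRES. See~\cite{CG} for another approach to GMRES when the FOV contains the origin.

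Section~\ref{Sec:MCS} recalls the discretization. Sections~\ref{Sec:Diagonal} and~\ref{Sec:Triangular} treat the diagonal and triangular preconditioners, and Section~\ref{Sec:Conclusion} concludes. Two longer proofs are given in the appendices.

\subsection{Notation}
We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on the shape regularity of the mesh, and $x\eqsim y$ if $x\lesssim y\lesssim x$. In particular, $C$ is independent of $h$, $\nu$, $k$, and $\eta$. For symmetric positive definite (SPD) matrices these relations refer to quadratic forms, and $\|\cdot\|_X$ is the norm induced by $X$. The $L^2(D)$ inner product and norm are $(\cdot,\cdot)_D$ and $\|\cdot\|_D$. Let $\beta\in(0,1]$ be the inf--sup constant of $\Omega$, so that each $q\in L^2_0(\Omega)$ equals $\dv w$ for some $w\in H^1_0(\Omega,\RR^d)$ with $\|\nabla w\|_\Omega\le\beta^{-1}\|q\|_\Omega$.

The spaces of all, trace-free, and skew-symmetric $d\times d$ matrices are $\MM$, $\mathbb T$, and $\KK$. A simplex $T$ has diameter $h_T$, vertices $x_a$, and barycentric coordinates $\lambda_a$, and $F_a$ is the facet opposite $x_a$. We set $t_{ab}=x_b-x_a$ and $\partial_{ab}=t_{ab}\cdot\nabla$. The orthogonal complement of $\PP^{m-1}(T)$ in $\PP^m(T)$ is $\PP^m_\perp(T)$. The $L^2$ projections onto $\PP^m$ and $\PP^m_\perp$ are $P_m$ and $\Pi_m$.

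\section{MCS formulation}\label{Sec:MCS}
\subsection{Finite element discretization}
Let $\cT_h$ be a conforming simplicial mesh and let $k\ge1$. On a facet with normal $n$, write $v_n=v\cdot n$, $v_t=v-v_nn$, $\tau_{nn}=n^T\tau n$, and $\tau_{nt}=\tau n-\tau_{nn}n$, and denote jumps by $[\,\cdot\,]$. The spaces of~\cite{GLS,HPW} are
\begin{gather*}
V_h=H_0(\dv;\Omega)\cap\mathcal{RT}^k(\cT_h),\qquad Q_h=L^2_0(\Omega)\cap\PP^k(\cT_h),\qquad W_h=\PP^k(\cT_h,\KK),\\
\Sigma_h=\{\tau\in\PP^k(\cT_h,\mathbb T):[\tau_{nt}]=0\text{ on interior facets}\},\\
\Sigma_h^+=\Sigma_h\oplus\{\dev\curl(\curl(r)B):r\in\PP^k_\perp(\cT_h,\KK)\},\qquad U_h=V_h\times W_h .
\end{gather*}
Here $B=\lambda_0\lambda_1\lambda_2$ if $d=2$, and $B=\sum_a(\prod_{b\ne a}\lambda_b)\nabla\lambda_a\otimes\nabla\lambda_a$ is the matrix bubble of~\cite{CGG} if $d=3$. The coupling forms are $b_1((v,\gamma),q)=(\dv v,q)_\Omega$ and
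\begin{equation}\label{b2}
\begin{aligned}
b_2(\tau,(v,\gamma))&=\sum_T\big((\dv\tau,v)_T+(\tau,\gamma)_T\big)-\sum_F([\tau_{nn}],v_n)_F\\
&=-\sum_T(\tau,\nabla v-\gamma)_T+\sum_F(\tau_{nt},[v_t])_F .
\end{aligned}
\end{equation}

\subsection{Useful properties}
Let $\mathcal K=\sum_{a<b}\lambda_a\lambda_bt_{ab}t_{ab}^T=\sum_a\lambda_ax_ax_a^T-xx^T$. Then $\mathcal Kn=0$ on $\partial T$, and $-\dv(\mathcal K\nabla q)=m(m+d)q$ for $q\in\PP^m_\perp(T)$; see~\cite{DX}. Hence
\begin{equation}\label{Bernstein}
\sum_{a<b}\int_T\lambda_a\lambda_b|\partial_{ab}q|^2\le m(m+d)\|q\|_T^2,\qquad q\in\PP^m(T).
\end{equation}

We next choose a convenient form of the enrichment. Call a matrix field on $T$ a \emph{bubble} if it is divergence-free and has zero normal trace. For each triangle $f=\{a,b,c\}$ of $T$ (one if $d=2$, four if $d=3$), put
\[
b_f=\lambda_a\lambda_b\lambda_c,\qquad \delta_f=t_{ab}\partial_{ac}-t_{ac}\partial_{ab}.
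\]
Up to sign, $\delta_f$ is $2|T|\nabla^\perp$ if $d=2$, and $6|T|\nabla\lambda_e\times\nabla$ with $e\notin f$ if $d=3$. We write $(\tau\delta_f)_i=\sum_l\delta_{f,l}\tau_{il}$ and $(p\otimes\delta_f)_{il}=\delta_{f,l}p_i$. For a vector polynomial $p$, the field $(b_fp)\otimes\delta_f$ is a bubble, and
\begin{equation}\label{parts}
-((b_fp)\otimes\delta_f,\tau)_T=(b_fp,\tau\delta_f)_T .
\end{equation}
Moreover, $\curl(\curl(r)B)$ is a nonzero constant times $\sum_f(b_f\,r\delta_f)\otimes\delta_f$.

For $j\ge1$ and $r\in\PP^j_\perp(T,\KK)$, let $p_f$ be $r\delta_f$ minus its $b_f$-weighted $L^2$ projection onto $\PP^{j-2}$, and define
\[
\theta(r)=-\sum_f(b_fp_f)\otimes\delta_f .
\]
This bubble has degree $j+1$ and is orthogonal to $\PP^{j-1}$ by~\eqref{parts}. Thus $\theta=\theta^0+\theta^+$ with $\theta^0=\Pi_j\theta$ and $\theta^+=\Pi_{j+1}\theta$. Replacing $r\delta_f$ by $p_f$ changes the sum only by a bubble of degree $j$. The local stress space is therefore
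\begin{equation}\label{local_stress}
\Sigma^+(T)=\PP^k(T,\mathbb T)+\{\dev\theta(r):r\in\PP^k_\perp(T,\KK)\}.
\end{equation}
The following Korn inequality is proved in Appendix~\ref{App:Korn}.

\begin{lemma}\label{Lem:Korn}
For each $j\ge1$, the map $r\mapsto\skw\theta^0(r)$ is a bijection of $\PP^j_\perp(T,\KK)$, and, uniformly in $j$,
\[
\|\theta(r)\|_T\eqsim\|\skw\theta^0(r)\|_T\eqsim\|\dev\theta^+(r)\|_T .
\]
\end{lemma}

The next lemma holds on any simplicial mesh. It extends to $\Sigma_h^+$ a commuting property used for $\Sigma_h$ in~\cite{CHZZ}.

\begin{lemma}\label{Lem:infsup}
For each $q\in Q_h$ there is $v\in V_h$ with $\dv v=q$ and $|b_2(\tau,(v,0))|\le\beta^{-1}\|\tau\|_\Omega\|q\|_\Omega$ for all $\tau\in\Sigma_h^+$.
\end{lemma}
\begin{proof}
Take $w$ as in the definition of $\beta$ and let $v$ be its Raviart--Thomas interpolant, so that $\dv v=q$. It suffices to show that $b_2(\tau,(v,0))=-(\tau,\nabla w)_\Omega$. If $\tau\in\Sigma_h$, the first line of~\eqref{b2} involves only the degrees of freedom of $v$. We may thus replace $v$ by $w$, and the second line gives the claim. If $\tau=\dev\theta$ for a bubble $\theta$ on $T$, then $\tau_{nt}=0$ and $-(\tau,\nabla u)_T=d^{-1}(\tr\theta,\dv u)_T$ for all $u\in H^1(T,\RR^d)$. This value is the same for $u=v$ and $u=w$.
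\end{proof}

\subsection{Algebraic formulation}
Let $M_\Sigma$ and $M_Q$ be the $L^2$ mass matrices of $\Sigma_h^+$ and $Q_h$, let $A=\nu^{-1}M_\Sigma$, and let $B_1$ and $B_2$ represent $b_1$ and $b_2$. For $\eta\ge0$, the system matrix on $\Sigma_h^+\times U_h\times Q_h$ is
\[
\cA_\eta=\begin{bmatrix}A&B_2^T&0\\B_2&-\eta\nu B_1^TM_Q^{-1}B_1&B_1^T\\0&B_1&0\end{bmatrix}.
\]
The original MCS system is the case $\eta=0$. We also need
\[
S_t=B_2A^{-1}B_2^T+t\nu B_1^TM_Q^{-1}B_1,
\]
which is SPD for $t>0$ by the discrete inf--sup condition of~\cite[Theorem~4.14]{GLS}.

\section{Block diagonal preconditioners}\label{Sec:Diagonal}
\subsection{Preconditioner with a shifted Schur complement}
The Schur complement $S_\eta$ used in~\cite{HPW} may be singular at $\eta=0$. We shift the parameter in the preconditioner and leave the system unchanged:
\[
\mathcal N_\eta=\diag\Big(A,\ S_{1+\eta},\ \frac{1}{(1+\eta)\nu}M_Q\Big).
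\]

\begin{theorem}\label{Thm:ideal}
For every simplicial mesh, $k\ge1$, $\nu>0$, and $\eta\ge0$,
\[
\sigma(\mathcal N_\eta^{-1}\cA_\eta)\subset[-\varphi,-\varphi^{-1}]\cup[\tfrac35s_\eta,\varphi],\qquad
\varphi=\frac{1+\sqrt5}{2},\quad s_\eta=\frac{(1+\eta)\beta^2}{1+(1+\eta)\beta^2}\ge\frac{\beta^2}{2}.
\]
\end{theorem}
\begin{proof}
Put $t=1+\eta$, $\epsilon=\eta/t$, and
\[
\hat B_1=(t\nu)^{1/2}M_Q^{-1/2}B_1S_t^{-1/2},\qquad\hat B_2=S_t^{-1/2}B_2A^{-1/2},\qquad Y=\hat B_1^T\hat B_1 .
\]
Then $\hat B_2\hat B_2^T=I-Y$. The function in Lemma~\ref{Lem:infsup} satisfies $\|(v,0)\|_{S_t}^2\le\nu(\beta^{-2}+t)\|q\|_\Omega^2$, which gives $\hat B_1\hat B_1^T\ge s_\eta I$. Hence $\sigma(Y)\subset\{0\}\cup[s_\eta,1]$.

An eigenpair $(\zeta,(x,y,q))$ of $\mathcal N_\eta^{-1/2}\cA_\eta\mathcal N_\eta^{-1/2}$ satisfies
\[
x+\hat B_2^Ty=\zeta x,\qquad\hat B_2x-\epsilon Yy+\hat B_1^Tq=\zeta y,\qquad\hat B_1y=\zeta q .
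\]
If $\zeta=0$, then $\hat B_1y=0$ and $y=\hat B_1^Tq$, which forces $y$, $q$, and $x$ to vanish. The value $\zeta=1$ lies in the asserted set. Otherwise, eliminating $x$ and $q$ shows that, for some $s\in\sigma(Y)$,
\[
g(\zeta):=\zeta(\zeta^2-\zeta-1)+s\big(1+\epsilon\zeta(\zeta-1)\big)=0 .
\]
If $s=0$, then $\zeta\in\{\varphi,-\varphi^{-1}\}$. Let $s\ge s_\eta$. For $\zeta\in(-\varphi^{-1},0)$ and for $\zeta>\varphi$, both terms of $g$ are positive. For $\zeta<-\varphi$ we have $g(\zeta)\le(\zeta-1)(\zeta^2+\zeta-1)<0$. For $0<\zeta<3s/5$ we have
\[
g(\zeta)=s-\zeta-\zeta(1-\zeta)(\zeta+\epsilon s)\ge s-\zeta-\tfrac14(\zeta+s)>0 .\qedhere
\]
\end{proof}

Consequently, every SPD matrix $\cH$ with $c_1\mathcal N_\eta\le\cH\le c_2\mathcal N_\eta$ satisfies
\begin{equation}\label{inexact}
\frac{3\beta^2}{10c_2}\|\xi\|_\cH\le\|\cA_\eta\xi\|_{\cH^{-1}}\le\frac{\varphi}{c_1}\|\xi\|_\cH\qquad\text{for all }\xi .
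\end{equation}

\subsection{Schur complement estimates}
We now describe $S_{1+\eta}$ by a local norm, uniformly in $k$. As in~\cite{KLS,CHZZ}, we use hybrid variables. Let $\hat U_h$ consist of the triples $z=(v_0,\hat v,\gamma)$ with $v_0\in\PP^{k-1}(\cT_h,\RR^d)$, $\gamma\in W_h$, and $\hat v\in\PP^k(F,\RR^d)$ on each facet $F$, where $\hat v=0$ on $\partial\Omega$. There is a unique $v\in V_h$ with $P_{k-1}v=v_0$ and $v_n=\hat v_n$. We set $\cR z=(v,\gamma)$ and $\dv z=\dv v$. The weak gradient $G=G(z)\in\PP^k(\cT_h,\MM)$ is defined by
\begin{equation}\label{weak_gradient}
(G,\tau)_T=-(v_0,\dv\tau)_T+(\hat v,\tau n)_{\partial T}=(\nabla v,\tau)_T-((v-\hat v)_t,\tau_{nt})_{\partial T}
\end{equation}
for $\tau\in\PP^k(T,\MM)$. Note that $\tr G=\dv z$ and that $G$ is orthogonal to all bubbles of degree $k$. Define $\hat M_\eta$ by
\begin{gather*}
\|z\|_{\hat M_\eta}^2=\sum_T\big(|z|_T^2+\|\skw G-\gamma\|_T^2\big)+\eta\|\dv z\|_\Omega^2,\\
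|z|_T^2=\|\sym G\|_T^2+\|\Pi_kG\|_T^2 .
\end{gather*}
It is SPD by Lemma~\ref{Lem:rigid} and the boundary condition.

\begin{proposition}\label{Prop:Schur}
For all $y\in U_h$, we have $\|y\|_{S_{1+\eta}}^2\eqsim\nu\min_{\cR z=y}\|z\|_{\hat M_\eta}^2$. Equivalently, $\nu S_{1+\eta}^{-1}\eqsim\cR\hat M_\eta^{-1}\cR^T$.
\end{proposition}
\begin{proof}
Let $\cR z=y=(v,\gamma)$. On $\Sigma^+(T)$ consider the functional
\[
b_T(\tau)=-(\tau,\nabla v-\gamma)_T+(\tau_{nt},(v-\hat v)_t)_{\partial T},
\]
and let $e_T(z)$ be its norm. As $\hat v_t$ varies, $\sum_Tb_T$ runs through all extensions of $b_2(\cdot,y)$ from $\Sigma_h^+$ to $\prod_T\Sigma^+(T)$. Therefore
\[
\nu^{-1}\|y\|_{S_{1+\eta}}^2=\min_{\cR z=y}\sum_Te_T(z)^2+(1+\eta)\|\dv v\|_\Omega^2 .
\]
For $\tau\in\PP^k(T,\mathbb T)$, \eqref{weak_gradient} gives $b_T(\tau)=-(\tau,G-\gamma)_T$. For $\theta=\theta(r)$ as in~\eqref{local_stress},
\[
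b_T(\dev\theta)=d^{-1}(\tr\theta,\dv v)_T+(\theta,\gamma)_T=d^{-1}(\tr\theta^0,\tr G)_T+(\theta^0,\gamma)_T .
\]
Subtracting $b_T(\dev\theta^0)$ gives $b_T(\dev\theta^+)=(\theta^0,G)_T$. Since $\Sigma^+(T)$ is the orthogonal sum of $\PP^k(T,\mathbb T)$ and the fields $\dev\theta^+$,
\[
e_T(z)^2=\|\dev G-\gamma\|_T^2+e_+^2,\qquad e_+=\sup_r\frac{(\theta^0(r),\Pi_kG)_T}{\|\dev\theta^+(r)\|_T}.
\]
Lemma~\ref{Lem:Korn} gives $e_+\lesssim\|\Pi_kG\|_T$. Conversely, choose $r$ with $\skw\theta^0=\skw\Pi_kG$. Then
\[
\|\skw\Pi_kG\|_T^2=(\theta^0,\Pi_kG)_T-(\sym\theta^0,\sym G)_T\lesssim(e_++\|\sym G\|_T)\|\skw\Pi_kG\|_T .
\]
Hence $e_T(z)^2+\|\dv v\|_T^2\eqsim|z|_T^2+\|\skw G-\gamma\|_T^2$.
\end{proof}

\subsection{Practical realization}
For a mesh vertex $a$, let $\omega_a$ be the union of the elements containing it. Let $\Sigma_a\subset\Sigma_h^+$ consist of the functions supported in $\omega_a$. Let $\hat U_a\subset\hat U_h$ consist of the triples for which $v_0$ and $\gamma$ vanish outside $\omega_a$ and $\hat v$ vanishes on the facets not containing $a$.

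For $w\in H^1_0(\Omega,\RR^d)$ put $\iota w=(P_{k-1}w,P_k(w|_F),P_k\skw\nabla w)\in\hat U_h$, so that $G(\iota w)=P_k\nabla w$. Let $\tilde V_h$ be the space of continuous piecewise linear vector fields vanishing on $\partial\Omega$. For an interior facet $F=T^+\cap T^-$, consider the triples supported on $T^+$, $T^-$, and $F$ whose divergence is $\pm|T^\pm|^{-1}$ on $T^\pm$. Let $\chi_F$ be the one of least $\hat M_0$-norm. The coarse space is
\[
\hat U_0=\iota\tilde V_h+\operatorname{span}\{\chi_F\},
\]
whose dimension is bounded independently of $k$. The $\chi_F$ act like the facet bubbles of~\cite{BR}. As in~\cite{Sch}, robustness for large $\eta$ comes from a splitting that respects the divergence.

Let $J_a$, $I_a$, and $I_0$ be the inclusions of $\Sigma_a$, $\hat U_a$, and $\hat U_0$. Let $L_0\eqsim(I_0^T\hat M_\eta I_0)^{-1}$ be an SPD coarse solver, for instance the exact one. Define
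\[
L_\Sigma=\sum_aJ_a(J_a^TM_\Sigma J_a)^{-1}J_a^T,\qquad
L_U=\cR\Big(I_0L_0I_0^T+\sum_aI_a(I_a^T\hat M_\eta I_a)^{-1}I_a^T\Big)\cR^T .
\]

\begin{lemma}\label{Lem:Schwarz}
We have $L_\Sigma\eqsim M_\Sigma^{-1}$ and $L_U\eqsim\nu S_{1+\eta}^{-1}$. For $0\le\eta\le1$ this remains true with $\hat U_0=\iota\tilde V_h$, in which case the coarse problem is piecewise linear elasticity.
\end{lemma}

The proof is in Appendix~\ref{App:Schwarz}. Applying $M_Q^{-1}$ requires only elementwise solves and a rank-one correction. Lemma~\ref{Lem:Schwarz} and~\eqref{inexact} give our first main result.

\begin{theorem}\label{Thm:diagonal}
Let $\cH^{-1}=\diag(\nu L_\Sigma,\ \nu^{-1}L_U,\ (1+\eta)\nu M_Q^{-1})$. For all $k\ge1$, $\nu>0$, and $\eta\ge0$,
\[
\sigma(\cH^{-1}\cA_\eta)\subset[-c_{\max},-c_{\min}]\cup[c_{\min},c_{\max}],\qquad c_{\min}\gtrsim\beta^2,\quad c_{\max}\lesssim1 .
\]
Thus preconditioned MINRES reduces the $\cH^{-1}$-norm of the residual by a factor $\epsilon$ in $O(\beta^{-2}\log(2/\epsilon))$ steps, independently of $h$, $k$, $\nu$, and $\eta$.
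\end{theorem}

\section{Block triangular preconditioners}\label{Sec:Triangular}
We work in a more general setting. Consider an $n\times n$ block matrix and a preconditioner of the form
\begin{equation}\label{general}
\bar\cA=\cD+\cB-\cB^T,\qquad\mathcal L=(\cH+\cB)^{-1}.
\end{equation}
Here $\cD$ and $\cH$ are symmetric and block diagonal, $\cD\ge0$, $\cH>0$, and $\cB$ is supported on the first block subdiagonal. Our only assumption is that, for some $0<\alpha\le1\le\Gamma$,
\begin{equation}\label{equivalence}
\alpha\|\xi\|_\cH\le\|\bar\cA\xi\|_{\cH^{-1}}\le\Gamma\|\xi\|_\cH\qquad\text{for all }\xi .
\end{equation}
GMRES is applied to $X=\mathcal L\bar\cA$ in the $\cH$ inner product, and $r_i$ denotes its $i$th preconditioned residual. In the proofs we take $\cH=I$, after a congruence with $\cH^{-1/2}$. Then $\|\cD\|\le\Gamma$ and $\|\cB\|\le\Gamma$.

\subsection{Preconditioner with arbitrary diagonal blocks}
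For $\zeta\in\mathbb C\setminus\{1\}$, let $\mu^2=1-\zeta$ with $\re\mu\ge0$, and put
\[
Z=\cD-\zeta+\mu(\cB-\cB^T),\qquad J=\diag(\mu I,\mu^2I,\dots,\mu^nI).
\]
As in Young's theory of consistently ordered matrices~\cite{Young}, $JZJ^{-1}=\cD-\zeta+\mu^2\cB-\cB^T=(I+\cB)(X-\zeta)$. Hence
\begin{equation}\label{resolvent}
\|(X-\zeta)^{-1}\|\le2\Gamma\max(|\mu|,|\mu|^{-1})^{n-1}\|Z^{-1}\| .
\end{equation}

\begin{lemma}\label{Lem:resolvent}
The matrix $Z$ is invertible in each of the following cases.
\begin{enumerate}
\item[(a)] If $|\mu|>1$ and $\re\mu>0$, then $\|Z^{-1}\|\le|\mu|/\big((|\mu|^2-1)\re\mu\big)$.
\item[(b)] If $|\zeta|\le\alpha/4$, then $\|Z^{-1}\|\le4/\alpha$.
\item[(c)] If $|\zeta|>\Gamma(1+|\mu|^2)^{1/2}$, then $\|Z^{-1}\|\le\big(|\zeta|-\Gamma(1+|\mu|^2)^{1/2}\big)^{-1}$.
\end{enumerate}
In particular, $\sigma(X)\subset\big(\{|\zeta-1|\le1\}\cup[1,\Gamma^2]\big)\setminus\{|\zeta|\le\alpha/4\}$.
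\end{lemma}
\begin{proof}
For a complex unit vector $\xi$, skew-symmetry of $\cB-\cB^T$ gives
\begin{equation}\label{real_part}
\re(\mu^{-1}Z\xi,\xi)=|\mu|^{-2}\re\mu\,\big((\cD\xi,\xi)+|\mu|^2-1\big),
\end{equation}
which proves (a).

For (b), suppose that $\|Z\xi\|\le\alpha/4$. We have $|\mu|\ge\sqrt3/2$, $|\mu|\le2\re\mu$, and $|\mu^{-1}-1|=|\zeta|/(|\mu||1+\mu|)\le0.3$. By~\eqref{real_part}, $(\cD\xi,\xi)\le2\|Z\xi\|+|\zeta|\le3\alpha/4$. Since $\bar\cA^{-1}\cD\bar\cA^{-T}=\sym\bar\cA^{-1}$, we also have $\|\bar\cA^{-1}\cD^{1/2}\|^2\le1/\alpha$. Now apply $\bar\cA^{-1}$ to
\[
\bar\cA\xi=\mu^{-1}(Z\xi+\zeta\xi)-(\mu^{-1}-1)\cD\xi .
\]
This gives $1\le1/\sqrt3+0.3\sqrt3/2<1$, a contradiction.

Part (c) follows from $Z+\zeta=\frac{1+\mu}2\bar\cA+\frac{1-\mu}2\bar\cA^T$ and $|1+\mu|+|1-\mu|\le2(1+|\mu|^2)^{1/2}$. For real $\zeta>1$, its hypothesis reads $\zeta>\Gamma^2$.
\end{proof}

The polynomial in the next proof averages powers of a Runge--Kutta--Chebyshev stability polynomial~\cite{HS}. Averaging followed by restarts is used in a similar way in~\cite{AHLL}.

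\begin{theorem}\label{Thm:GMRES}
Under~\eqref{general} and~\eqref{equivalence}, there is a constant $C_n$ depending only on $n$ such that
\[
\|r_i\|_\cH\le C_n\Gamma\exp\Big(-\frac{\alpha\,i}{126\,\Gamma}\Big)\|r_0\|_\cH,\qquad i\ge0 .
\]
\end{theorem}
\begin{proof}
Let $N=\lceil\Gamma\rceil+1$, $m=\lceil41/\alpha\rceil$, and $\delta=1/m$. With the Chebyshev polynomial $T_N$, define
\[
\phi(\zeta)=T_N(1-\zeta/N^2),\qquad p(\zeta)=\frac{1-\phi(\zeta)^m}{m\zeta}.
\]
Since $\phi(0)=1$ and $\phi'(0)=-1$, $p$ is a polynomial with $p(0)=1$. Its degree is less than $Nm\le126\Gamma/\alpha$. Consider the region
\[
\mathcal O=\big(\{|\zeta-1|<1+\delta\}\cup\{1<\re\zeta<2N^2,\ |\im\zeta|<\delta\}\big)\setminus\{|\zeta|\le\alpha/4\},
\]
which contains $\sigma(X)$. On $\partial\mathcal O$ put $x=4|\zeta|/\alpha\ge1$.

We first bound $p$. The roots $\zeta_l$ of $\phi$ are real, with $\zeta_l\ge2N^2\sin^2(\pi/4N)\ge1$ and $\sum_l1/\zeta_l=1$. If $|\zeta-1|\le1+\delta$, then $|1-\zeta/\zeta_l|\le1+\delta/\zeta_l$, so $|\phi(\zeta)|\le e^\delta$. If $\zeta$ is within $\delta$ of $[0,2N^2]$, Taylor's formula and the bound $|T_N^{(l)}|\le T_N^{(l)}(1)$ on $[-1,1]$ give $|\phi(\zeta)|\le\phi(-\delta)\le e^\delta$. Thus
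\[
|p(\zeta)|\le\frac{1+e}{m|\zeta|}\le\frac1{ex}\qquad\text{on }\partial\mathcal O .
\]

Next we show that $\|Z^{-1}\|\le Cx/\alpha$ on $\partial\mathcal O$, with $C$ absolute. On the arc $|\zeta|=\alpha/4$ this is Lemma~\ref{Lem:resolvent}(b). On the segment $\re\zeta=2N^2$ we have $1+|\mu|^2\le3N^2$, and (c) gives $\|Z^{-1}\|\le(2-\sqrt3)^{-1}$. On the rest of $\partial\mathcal O$ we have $|\mu|^2-1\ge\delta$, and we use (a). There $|\mu|/\re\mu\le\sqrt2$ if $\re\zeta\le1$. If $\re\zeta>1$, then $\delta\le|\im\zeta|\le2|\mu|\re\mu$, so $|\mu|/\re\mu\le2|\zeta|/\delta\le21x$.

Since $\max(|\mu|,|\mu|^{-1})\le2x$ on $\partial\mathcal O$, \eqref{resolvent} yields $\|(X-\zeta)^{-1}\|\le C_n\Gamma x^n/\alpha$. For $j\ge n+2$, Cauchy's formula now gives
\[
\|p(X)^j\|\le C_n\Gamma e^{-j}\alpha^{-1}\int_{\partial\mathcal O}x^{-2}\,|d\zeta|\le C_n'\Gamma e^{-j}.
\]
Take $j=\lfloor\alpha i/(126\Gamma)\rfloor$ and use the minimizing property of GMRES. If $j<n+2$, the assertion follows from $\|r_i\|\le\|r_0\|$ after enlarging the constant.
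\end{proof}

For the MCS system, $\bar\cA_\eta=\diag(I,-I,I)\cA_\eta$ has the form~\eqref{general} with $n=3$, and $\|\bar\cA_\eta\xi\|_{\cH^{-1}}=\|\cA_\eta\xi\|_{\cH^{-1}}$. Together with~\eqref{inexact}, this proves our second main result.

\begin{theorem}\label{Thm:triangular}
Let $\eta\ge0$, and let $\cH=\diag(H_\Sigma,H_U,H_Q)$ be any SPD matrix with $c_1\mathcal N_\eta\le\cH\le c_2\mathcal N_\eta$. Then GMRES for $\bar\cA_\eta$ with the preconditioner
\[
\begin{bmatrix}H_\Sigma&0&0\\-B_2&H_U&0\\0&B_1&H_Q\end{bmatrix}^{-1}
\]
satisfies the bound of Theorem~\ref{Thm:GMRES} with $\alpha=\min(1,3\beta^2/(10c_2))$ and $\Gamma=\max(1,\varphi/c_1)$. With the blocks of Theorem~\ref{Thm:diagonal}, it reduces the residual by a factor $\epsilon$ in $O(\beta^{-2}\log(2/\epsilon))$ steps, independently of $h$, $k$, $\nu$, and $\eta$.
\end{theorem}

\begin{remark}
Fix $k$ and let the mesh be quasi-uniform. By~\cite[Proposition~3.3]{HPW}, applied to $S_1$, the mass-matrix blocks of that paper and their low-cost versions are equivalent to $\mathcal N_\eta$, uniformly for $0\le\eta\le1$. Hence~\eqref{inexact} and Theorem~\ref{Thm:triangular} apply to those preconditioners without modification, also at $\eta=0$. Running GMRES in the Euclidean inner product multiplies the bound by at most $\operatorname{cond}(\cH)^{1/2}$.
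\end{remark}

\subsection{Sharpness and field-of-values estimates}
The order $\alpha/\Gamma$ of the exponent in Theorem~\ref{Thm:GMRES} is optimal. The proof adapts the classical lower bound for Krylov methods~\cite{Greenbaum}.

\begin{proposition}
For all $0<\alpha\le1\le\Gamma$ with $\alpha<\Gamma$ and all $i\ge1$, there are a system satisfying~\eqref{general} and~\eqref{equivalence} and an initial residual for which
\[
\|r_i\|_\cH\ge\Big(\frac{\Gamma-\alpha}{\Gamma+\alpha}\Big)^i\|r_0\|_\cH .
\]
\end{proposition}
\begin{proof}
Take $n=2$, $\cH=I$, and $\cD=0$. Let the subdiagonal block be $b=\diag(b_0,\dots,b_i)$, where the $b_l^2$ are the Chebyshev extremal points of $[\alpha^2,\Gamma^2]$. Then $X=\left[\begin{smallmatrix}0&-b\\b&b^2\end{smallmatrix}\right]$. If $\deg p\le i$ and $p(0)=1$, the $(1,1)$ block of $p(X)$ is $\pi(b^2)$ for a polynomial $\pi$ with $\deg\pi\le i$ and $\pi(0)=1$. Let $w_l$ be the Lagrange weights for which $\pi(0)=\sum_lw_l\pi(b_l^2)$. They alternate in sign, so
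\[
W:=\sum_l|w_l|=T_i\Big(\frac{\Gamma^2+\alpha^2}{\Gamma^2-\alpha^2}\Big)\le\Big(\frac{\Gamma+\alpha}{\Gamma-\alpha}\Big)^i .
\]
Take $r_0=((|w_l|^{1/2})_l,0)$. Then $\|r_0\|^2=W$, and $1\le W\|p(X)r_0\|^2$ by the Cauchy--Schwarz inequality.
\end{proof}

The criterion used in~\cite{LW,HPW} also holds with no smallness condition, once the inner product is chosen suitably.

\begin{proposition}
Under~\eqref{general} and~\eqref{equivalence}, there is an SPD matrix $\cH_*$ such that, for all $\xi$,
\[
c\cH\le\cH_*\le C\cH,\qquad(\xi,X\xi)_{\cH_*}\ge c\|\xi\|_{\cH_*}^2,\qquad\|X\xi\|_{\cH_*}\le C\|\xi\|_{\cH_*},
\]
where $c,C>0$ depend only on $n$, $\alpha$, and $\Gamma$.
\end{proposition}
\begin{proof}
The spectrum of $X$ lies in the open right half-plane, so the Lyapunov matrix $\cH_*=\int_0^\infty e^{-tX^T}e^{-tX}dt$ exists and satisfies $2(\xi,X\xi)_{\cH_*}=\|\xi\|^2$. We have $\|X\|\le n\Gamma^n$ and $\cH_*\ge(2\|X\|)^{-1}I$. On the imaginary axis, \eqref{resolvent} and Lemma~\ref{Lem:resolvent}(a),(b) for $|\zeta|\le2n\Gamma^n$, together with a Neumann series for larger $|\zeta|$, give $\|(X-\zeta)^{-1}\|\le C/(1+|\zeta|)$. Plancherel's theorem then bounds $\cH_*$ from above.
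\end{proof}

\begin{remark}
In general one cannot take $\cH_*=\cH$, even for the MCS system. Let $H_\Sigma=A/\varrho$, let $y=(0,\gamma)\ne0$, and put $\xi=(-\frac\varrho2A^{-1}B_2^Ty,\,y,\,0)$. Then $(\xi,X\xi)_\cH=(\varrho-\varrho^2/4)\|B_2^Ty\|_{A^{-1}}^2$, which is negative for $\varrho>4$. So the FOV statement of~\cite[Theorem~4.2]{HPW} does need a restriction on the blocks, whereas uniform convergence of GMRES does not.
\end{remark}

\section{Conclusion}\label{Sec:Conclusion}
Both types of block preconditioner for the MCS system can be made robust in the mesh size, the viscosity, the polynomial degree, and the augmentation parameter simultaneously. Neither augmentation nor accurate inner solves are needed. Our results bound iteration counts. The cost of the patch solves still grows with $k$, and we have not run numerical experiments. Fast patch solvers and variable viscosity are natural next steps.

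\appendix
\section{Proof of Lemma~\ref{Lem:Korn}}\label{App:Korn}
We scale $T$ so that $h_T=1$. The idea is to pass to Bernstein coefficients, in which derivatives become shifts that almost commute with their adjoints.

\subsection{Norms on Bernstein coefficients}
Identify $\PP^m(T)$ with the space $\HH_m$ of homogeneous polynomials of degree $m$ in independent variables $\lambda_0,\dots,\lambda_d$. Put $\partial_a=\partial/\partial\lambda_a$ and $s=\sum_a\lambda_a$. Then $\PP^{m-1}$ corresponds to $s\HH_{m-1}$, we have $\partial_{ab}=\partial_b-\partial_a$, and Cartesian derivatives commute with multiplication by $s$. Let $1_a$ be the $a$th unit multi-index. For $\kappa\in\mathbb N_0^{d+1}$ and $p=\sum_\alpha p_\alpha\lambda^\alpha/\alpha!\in\HH_m$, define
\[
\|p\|_\kappa^2=\sum_\alpha w_\kappa(\alpha)p_\alpha^2,\qquad w_\kappa(\alpha)=\frac{(\alpha+\kappa)!}{\alpha!},\qquad|p|_\kappa=\min_{q\in\HH_{m-1}}\|p-sq\|_\kappa .
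\]
The corresponding inner product is $\langle\cdot,\cdot\rangle_\kappa$. Only $|\kappa|\le6$ will occur. Since $\partial_a$ shifts the coefficients,
\begin{equation}\label{elementary}
\|\partial_ap\|_\kappa\le\|p\|_\kappa\le\|p\|_{\kappa+1_a}\lesssim(m+1)^{1/2}\|p\|_\kappa .
\end{equation}
Up to constants, the same bounds hold for $|\cdot|_\kappa$, with $\partial_a$ replaced by a Cartesian derivative.

The adjoint of multiplication by $s$ is $\Delta_\kappa=\sum_a(\lambda_a\partial_a+\kappa_a+1)\partial_a$, and $\Delta_\kappa s-s\Delta_\kappa=2m+|\kappa|+d+1$ on $\HH_m$. For $u=sq$ with $q\in\HH_m$, it follows that $(2m+|\kappa|+d+1)\|q\|_\kappa^2\le\|u\|_\kappa^2\le\|\Delta_\kappa u\|_\kappa\|q\|_\kappa$. Therefore
\begin{equation}\label{ideal}
\|u\|_\kappa^2\le(2m+|\kappa|+d+1)^{-1}\|\Delta_\kappa u\|_\kappa^2,\qquad u\in s\HH_m .
\end{equation}

Call $p\in\HH_m$ \emph{$\kappa$-orthogonal} if it is orthogonal to $\PP^{m-1}$ in $L^2(T,\lambda^\kappa)$. By homogeneity, such a $p$ is orthogonal to all polynomials of lower degree in $L^2(\RR_+^{d+1},\lambda^\kappa e^{-s})$. In that space the monic Laguerre polynomial with leading term $\lambda^\alpha$ has squared norm $\alpha!(\alpha+\kappa)!$. Expanding in these polynomials gives
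\begin{equation}\label{Laguerre}
\langle p,q\rangle_\kappa=\int_{\RR_+^{d+1}}pq\,\lambda^\kappa e^{-s}=\frac{(2m+|\kappa|+d)!}{d!\,|T|}\int_Tpq\,\lambda^\kappa,\qquad q\in\HH_m .
\end{equation}
Counting dimensions, the $\kappa$-orthogonal polynomials are exactly $(s\HH_{m-1})^\perp=\ker\Delta_\kappa$. They satisfy the Jacobi equation~\cite{DX}
\[
-\sum_{a<b}\partial_{ab}(\lambda^\kappa\lambda_a\lambda_b\partial_{ab}p)=m(m+|\kappa|+d)\lambda^\kappa p .
\]
Integration by parts shows that $\partial_{ab}p$ is $(\kappa+1_a+1_b)$-orthogonal. With~\eqref{Laguerre} and~\eqref{elementary}, we obtain for all $p\in\HH_m$, $m\ge1$,
\begin{equation}\label{Jacobi}
\sum_{a<b}|\partial_{ab}p|_{\kappa+1_a+1_b}^2=m(m+|\kappa|+d)|p|_\kappa^2,\qquad|p|_\kappa\lesssim|\nabla p|_\kappa .
\end{equation}

\subsection{The Korn estimate}
Fix $r\in\PP^j_\perp(T,\KK)$ and let $\kappa_f=\sum_{a\in f}1_a$. Then $p_f$ is $\kappa_f$-orthogonal and $p_f-r\delta_f\in s\HH_{j-2}$. Define $Y\in\HH_j(\MM)$ and $Q\ge0$ by
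\[
\langle Y,\tau\rangle_0=\sum_f\langle p_f,\tau\delta_f\rangle_{\kappa_f}\quad\text{for all }\tau\in\HH_j(\MM),\qquad
Q=\sum_f\|p_f\|_{\kappa_f}^2=\langle Y,r\rangle_0 .
\]
The field $Y$ is orthogonal to $s\HH_{j-1}$. By~\eqref{parts} and~\eqref{Laguerre}, it is a positive multiple of $\theta^0(r)$. We shall prove that
\begin{equation}\label{two}
j^2\|r\|_0^2\lesssim Q,\qquad\langle Y,Y^T\rangle_0\le Cj^2Q\quad\text{with }C\lesssim1 .
\end{equation}
Assume this for the moment. Since $Q\le\|\skw Y\|_0\|r\|_0$, the first bound gives $j^2Q\lesssim\|\skw Y\|_0^2$. Hence $r\mapsto\skw Y$ is injective, and thus bijective. The second bound then gives
\[
\|Y\|_0^2=2\|\skw Y\|_0^2+\langle Y,Y^T\rangle_0\lesssim\|\skw Y\|_0^2 .
\]
By~\eqref{Laguerre}, this says that $\|\theta^0\|_T\lesssim\|\skw\theta^0\|_T$.

To compare $\theta^0$ with $\theta^+$, let $q\in\PP^m_\perp(T)$ and let $h_a$ be the height of $T$ over $F_a$. Integrating $\dv((x-x_a)q^2)$ gives $h_a\|q\|_{F_a}^2=(2m+d)\|q\|_T^2$. Since $\theta^0n=-\theta^+n$ on each facet, $\|y^T\theta^0n\|_T\eqsim\|y^T\theta^+n\|_T$ for every facet normal $n$ and constant vector $y$. Taking all $y$ gives $\|\theta^0\|_T\eqsim\|\theta^+\|_T$. Taking $y\perp n$ gives $\|\dev\theta^0\|_T\eqsim\|\dev\theta^+\|_T$, because a matrix with all $d+1$ normals as eigenvectors is a multiple of $I$. As $\|\skw\theta^0\|_T\le\|\dev\theta^0\|_T$, the lemma follows. It remains to prove~\eqref{two}.

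\emph{First bound.} By~\eqref{Jacobi}, $j^2\|r\|_0^2\le\sum_{a<b}|\partial_{ab}r|_{1_a+1_b}^2$. If $d=2$, then $r\delta_f$ determines $\nabla r$ pointwise, and~\eqref{elementary} finishes the proof. If $d=3$, the $r\delta_f$ determine $\curl r$, which determines $\nabla r$ because $r$ is skew. This settles $j=1$, where these quantities are constant.

Let $d=3$ and $j\ge2$. Let $f,f'$ be the two triangles containing the edge $ab$, write $\delta=\delta_f$ and $\delta'=\delta_{f'}$, and let $\omega$ be the axial vector of $r$. Then $r\delta=\omega\times\delta$ and $\delta\times\delta'=\pm6|T|\nabla\partial_{ab}$. For every constant vector $y$, Cramer's rule gives
\[
\det(\delta,\delta',y)\,\omega=\det(\omega,\delta',y)\,\delta+\det(\delta,\omega,y)\,\delta'+\det(\delta,\delta',\omega)\,y,
\]
where all derivatives act on $\omega$. So $\nabla\partial_{ab}r$ is a linear combination, with bounded coefficients, of first derivatives of $r\delta$ and $r\delta'$. With $\kappa=1_a+1_b$, \eqref{Jacobi} and~\eqref{elementary} yield
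\[
|\partial_{ab}r|_\kappa\lesssim|\nabla\partial_{ab}r|_\kappa\lesssim|r\delta|_\kappa+|r\delta'|_\kappa\le\|p_f\|_{\kappa_f}+\|p_{f'}\|_{\kappa_{f'}} .
\]

\emph{Second bound.} Fix triangles $f,f'$, possibly equal, and write $\kappa=\kappa_f$ and $\kappa'=\kappa_{f'}$. Let $a\in f$, $a'\in f'$, and $p,p'\in\HH_{j-1}$. Let $\partial_a^\dagger$ be the adjoint of $\partial_a\colon(\HH_j,\|\cdot\|_0)\to(\HH_{j-1},\|\cdot\|_\kappa)$, and define $\partial_{a'}^\dagger$ in the same way with $\kappa'$. We claim that
\begin{equation}\label{commutator}
\big|\langle\partial_a^\dagger p,\partial_{a'}^\dagger p'\rangle_0-\langle\partial_{a'}p,\partial_ap'\rangle_{\kappa+\kappa'}\big|\lesssim j^2\|p\|_\kappa\|p'\|_{\kappa'} .
\end{equation}
Both inner products are sums of $p_\alpha p'_{\alpha'}$ over the pairs with $\alpha+1_a=\alpha'+1_{a'}$. With $\alpha''=\alpha-1_{a'}=\alpha'-1_a$, the respective coefficients are
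\begin{gather*}
W_1=w_\kappa(\alpha)w_{\kappa'}(\alpha')=\prod_{c\in f}(\alpha_c+1)\prod_{c\in f'}(\alpha'_c+1),\\
W_2=\prod_{c\in f\triangle f'}(\alpha''_c+1)\prod_{c\in f\cap f'}(\alpha''_c+1)(\alpha''_c+2).
\end{gather*}
This includes the case $\alpha''\not\ge0$, in which $a=a'\in f\cap f'$ and $W_2=0$. The factors of $W_1$ and $W_2$ agree for $c\in f\triangle f'$. For $c\in f\cap f'$ their ratio is $1+O((\alpha_c+1)^{-1})$, and also $W_1^{1/2}\lesssim j^2(\alpha_c+1)$. Hence $|W_1-W_2|\lesssim j^2W_1^{1/2}$, and the Cauchy--Schwarz inequality proves~\eqref{commutator}.

The components of $\delta_f$ are bounded combinations of the $\partial_a$ with $a\in f$, and $Y_{il}=\sum_f\delta_{f,l}^\dagger p_{f,i}$. Thus~\eqref{commutator} gives
\[
\langle Y,Y^T\rangle_0=\sum_{f,f'}\langle\delta_{f'}\cdot p_f,\delta_f\cdot p_{f'}\rangle_{\kappa_f+\kappa_{f'}}+O(j^2Q).
\]
Each summand is at most $\frac14\|u\|_{\kappa+\kappa'}^2$, where $u=\delta_{f'}\cdot p_f+\delta_f\cdot p_{f'}$. Since $r$ is skew, $\delta_{f'}\cdot(r\delta_f)+\delta_f\cdot(r\delta_{f'})=0$. So $u\in s\HH_{j-3}$, and $u=0$ if $j\le2$. Next, $\Delta_\kappa p_f=0$ implies
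\[
\Delta_{\kappa+\kappa'}\partial_cp_f=\Big(\sum_{e\in f'}\partial_e-\partial_c\Big)\partial_cp_f\qquad\text{for every }c,
\]
and likewise for $p_{f'}$. By~\eqref{ideal} and~\eqref{elementary},
\[
\|u\|_{\kappa+\kappa'}^2\lesssim j^{-1}\big(\|p_f\|_{\kappa+\kappa'}^2+\|p_{f'}\|_{\kappa+\kappa'}^2\big)\lesssim j^2Q .
\]
This proves~\eqref{two}.\qed

\section{Proof of Lemma~\ref{Lem:Schwarz}}\label{App:Schwarz}
We need two local lemmas, in which $z$ is a triple on a single element $T$ with no boundary condition. Put
\[
n_T(z)=|z|_T+h_T^{-1}\|v_0\|_T+k^{-1}\|G\|_T+\|\Pi_{k-1}G\|_T .
\]
For a facet $F$, let $b_F=\prod_{a\in F}\lambda_a$, and let $\pi_F$ be the $b_F$-weighted $L^2(F)$ projection onto $\PP^1(F,\RR^d)$.

\begin{lemma}\label{Lem:rigid}
For each $z$ there is a rigid motion $R$ such that $z'=z-\iota R=(v_0',\hat v',\gamma')$ satisfies
\[
n_T(z')+h_T^{-1/2}\sum_{F\subset\partial T}\|\pi_F\hat v'\|_F\lesssim|z|_T .
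\]
\end{lemma}
\begin{proof}
Let $h_T=1$ and $\rho=\operatorname{dist}(\cdot,\partial T)$. We use the weighted inequalities
\begin{equation}\label{weighted}
\inf_{c\in\RR}\|u-c\|_T\lesssim\|\rho\nabla u\|_T,\qquad\inf_{R\text{ rigid}}\|v-R\|_T\lesssim\|\rho\,\varepsilon(v)\|_T .
\end{equation}
On the reference simplex, the left sides are bounded by $\|\nabla u\|_{H^{-1}}$ and $\|\varepsilon(v)\|_{H^{-1}}$. These are Ne\v{c}as's inequality and Korn's inequality in $L^2$; see~\cite{ACGK}. Hardy's inequality gives $\|g\|_{H^{-1}}\lesssim\|\rho g\|_{L^2}$. An affine change of variables, covariant for $v$, then gives~\eqref{weighted}.

Since $G$ is orthogonal to the bubbles of degree $k$, \eqref{parts} shows that $G\delta_f$ is $b_f$-orthogonal to $\PP^{k-2}$. Also $G\delta_f-(\Pi_kG)\delta_f\in\PP^{k-2}$. With~\eqref{Bernstein}, we get
\[
\|b_f^{1/2}G\delta_f\|_T\le\|b_f^{1/2}(\Pi_kG)\delta_f\|_T\lesssim k|z|_T .
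\]
By~\eqref{Bernstein}, the same bound holds for $\sym G$, and hence for $\skw G$. At each point of $T$ there is a vertex $a$ with $\lambda_a\ge1/(d+1)$. The triangles $f\ni a$ have $b_f\gtrsim\rho^2$ there, and the corresponding $(\skw G)\delta_f$ determine $\nabla\skw G$. By~\eqref{weighted}, there is a constant $\bar\omega\in\KK$ with
\begin{equation}\label{loss}
\|G-\bar\omega\|_T\lesssim k|z|_T .
\end{equation}

Suppose that $k\le d$. Choose $R$ with $\nabla R=\bar\omega$ and with the same mean as $v_0$. The weak gradient vanishes only if $(v_0,\hat v)$ is constant, by the degrees of freedom of the Brezzi--Douglas--Marini element. A scaling argument therefore bounds every term in the assertion by $\|G(z')\|_T\lesssim|z|_T$.

Now let $k\ge d+1$. Put $\varepsilon_{ab}=t_{ab}^T\varepsilon(v_0)t_{ab}$ and test~\eqref{weak_gradient} with $\tau=\sum_{a<b}\lambda_a\lambda_b\varepsilon_{ab}t_{ab}t_{ab}^T$. This field is symmetric, has degree $k$, and has zero normal trace~\cite{HZ}. We obtain $\sum_{a<b}\int_T\lambda_a\lambda_b\varepsilon_{ab}^2\lesssim\|\sym G\|_T^2$. Since $\lambda_a\lambda_b\gtrsim\rho^2$, \eqref{weighted} provides $R$ with $\|v_0'\|_T\lesssim|z|_T$. Note that $|z'|_T=|z|_T$.

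Let $b=\prod_a\lambda_a$ and test $G(z')$ with $b\omega$, where $\omega\in\KK$ is constant. This bounds the $b$-weighted mean of $\skw G(z')$ by $C\|v_0'\|_T$. Together with~\eqref{loss}, it gives $\|G(z')\|_T\lesssim k|z|_T$.

For $g\in\PP^1(T,\RR^d)$, test $G(z')$ with the symmetric field $\tau=b_F(g\otimes n+n\otimes g-g_n\,n\otimes n)$. Then $(\hat v',b_Fg)_F=(\sym G,\tau)_T+(v_0',\dv\tau)_T$, which bounds $\pi_F\hat v'$.

Finally, apply Lemma~\ref{Lem:Korn} with $j=k-1$ to find $\theta$ with $\skw\theta^0=\skw\Pi_{k-1}G$. This bubble has degree $k$, so $(\Pi_{k-1}G,\theta^0)_T=-(\Pi_kG,\theta^+)_T$. It follows that $\|\Pi_{k-1}G\|_T\lesssim|z|_T$. Since $k\ge2$, we have $\Pi_{k-1}G(z')=\Pi_{k-1}G$.
\end{proof}

Next we construct a degree-preserving substitute for multiplication by $\lambda_a$. On $\HH_m$ define
\[
D_a=1+\lambda_a\partial_a,\qquad\text{where }\partial_aq=mq+(x_a-x)\cdot\nabla q\text{ on }T .
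\]
This operator multiplies $\lambda^\alpha$ by $\alpha_a+1$, and it acts intrinsically on each facet containing $a$. Define the first two components $(v_{0,a},\hat v_a)$ of $N_az$ by
\[
(v_{0,a},q)_T=\frac{(v_0,D_aq)_T}{k+d},\qquad(\hat v_a,g)_F=\frac{(\hat v,D_ag)_F}{k+d}
\]
for all $q\in\PP^{k-1}(T,\RR^d)$ and $g\in\PP^k(F,\RR^d)$, if $T$ and $F$ contain $a$. On all other elements and facets they are zero. The third component is $\skw G(N_az)$. On $\PP^{k-1}(T)$ and on $\PP^k(F)$ alike, the $D_a$ sum to $k+d$. Hence $\sum_aN_az=(v_0,\hat v,\skw G(z))$.

\begin{lemma}\label{Lem:cutoff}
For each vertex $a$ of $T$, we have $|N_az|_T\lesssim n_T(z)$.
\end{lemma}
\begin{proof}
Let $\tau\in\PP^k(T,\MM)$ and $y=\tau\nabla\lambda_a$. We have $\dv D_a\tau=D_a\dv\tau+\partial_ay$ in $T$ and $D_a\tau=\tau$ on $F_a$. Therefore
\[
(k+d)(G(N_az),\tau)_T=(G,D_a\tau)_T+(v_0,\partial_ay)_T-(\hat v,\tau n)_{F_a}.
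\]
Define
\[
\varsigma=y\otimes(x_a-x)-k^{-1}(\nabla\Pi_ky)\mathcal K .
\]
The terms of degree $k+1$ cancel, so $\varsigma\in\PP^k(T,\MM)$, and $\|\varsigma\|_T\lesssim\|\tau\|_T$ by~\eqref{Bernstein}. The normal trace of $\varsigma$ is $\tau n$ on $F_a$ and zero on the other facets. Moreover,
\[
\dv\varsigma=\partial_ay-(k+d)y+(k+d)\Pi_ky,
\]
and $\Pi_ky$ is orthogonal to $v_0$. Inserting $\varsigma$ into~\eqref{weak_gradient}, we arrive at
\begin{equation}\label{product}
(G(N_az),\tau)_T=\frac{(G,D_a\tau)_T-(G,\varsigma)_T}{k+d}+(v_0,\tau\nabla\lambda_a)_T .
\end{equation}
The last two terms are bounded by $Cn_T(z)\|\tau\|_T$. Since $\lambda_a(x_a-x)=\sum_b\lambda_a\lambda_bt_{ba}$, \eqref{Bernstein} gives $\|D_a\tau\|_T\lesssim k\|\tau\|_T$.

If $\tau$ is symmetric, so is $D_a\tau$, and the first term in~\eqref{product} is at most $C\|\sym G\|_T\|\tau\|_T$. If $\tau\in\PP^k_\perp(T,\MM)$, integration by parts shows that $D_a\tau$ is orthogonal to $\PP^{k-2}$; no boundary term arises because $\lambda_a(x_a-x)$ is tangent to $\partial T$. The first term is then at most $C(\|\Pi_kG\|_T+\|\Pi_{k-1}G\|_T)\|\tau\|_T$. These two cases bound $\sym G(N_az)$ and $\Pi_kG(N_az)$.
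\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Schwarz}]
Each element lies in $d+1$ patches. By the additive Schwarz lemma~\cite{TW} and Proposition~\ref{Prop:Schur}, it is therefore enough to construct stable decompositions with respect to $M_\Sigma$ and $\hat M_\eta$.

\emph{Stress.} Let $\tau\in\Sigma_h^+$. By~\eqref{local_stress}, $\tau=\tau_0+\sum_T\dev\theta_T$ with $\tau_0\in\Sigma_h$ and $\theta_T=\theta(r_T)$. Since $\dev\theta_T^+=\Pi_{k+1}\tau$ on $T$, Lemma~\ref{Lem:Korn} gives $\|\theta_T\|_T\lesssim\|\tau\|_T$. The map sending a matrix in $\mathbb T$ to its $nt$-components on the $d+1$ facets of $T$ is injective, and thus bijective since $d^2-1=(d+1)(d-1)$. Applying its inverse pointwise, we write $\tau_0=\sum_F\tau_F$. On each element adjacent to $F$, the field $\tau_F$ has the same $nt$-component as $\tau_0$ for $F$ and zero $nt$-components for the other facets; elsewhere it vanishes. Then $\tau_F\in\Sigma_h$ and $|\tau_F|\lesssim|\tau_0|$ pointwise. Assigning each $\tau_F$ and each $\dev\theta_T$ to one of its vertices gives a stable decomposition.

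\emph{Velocity, $\eta\le1$.} In this range $\hat M_\eta\eqsim\hat M_0$. Let $z\in\hat U_h$, and take $R_T$ from Lemma~\ref{Lem:rigid}. Since $\hat v$ is single-valued and vanishes on $\partial\Omega$, and $\pi_F$ preserves rigid motions,
\[
\sum_Fh_F^{-1}\|[R]\|_F^2\lesssim\sum_T|z|_T^2,
\]
where $[R]=R_T$ on boundary facets. Let $w\in\tilde V_h$ be obtained by averaging the $R_T$ at the interior vertices. The standard averaging estimate~\cite{EG} and an inverse inequality for linear functions give
\[
\sum_T\big(h_T^{-2}\|w-R_T\|_T^2+\|\nabla(w-R_T)\|_T^2\big)\lesssim\sum_T|z|_T^2 .
\]
Thus $z_0=\iota w$ satisfies $\|z_0\|_{\hat M_0}^2=\|\varepsilon(w)\|_\Omega^2\lesssim\|z\|_{\hat M_0}^2$, and $\sum_Tn_T(z-z_0)^2\lesssim\|z\|_{\hat M_0}^2$. Define
\[
z_a=N_a(z-z_0)+\frac{1_{\omega_a}}{d+1}\big(0,0,\gamma-\skw G(z)\big)\in\hat U_a .
\]
Then $z=z_0+\sum_az_a$, and Lemma~\ref{Lem:cutoff} gives $\sum_a\|z_a\|_{\hat M_0}^2\lesssim\|z\|_{\hat M_0}^2$.

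\emph{Velocity, all $\eta\ge0$.} We correct the divergences in the last decomposition. Let $q\in\PP^k(\cT_h)$ have zero mean on each element. A bounded linear right inverse of the divergence on each $T$ gives $w_q$, vanishing on all facets, with $\dv w_q=q$ and $\|\nabla w_q\|_T\lesssim\|q\|_T$. Put $Eq=\iota w_q$. Then $\dv Eq=q$ and $\|Eq\|_{\hat M_0}\lesssim\|q\|_\Omega$.

A normal facet bubble with unit flux, corrected by $E$ to have elementwise constant divergence, shows that $\chi_F$ exists and that $\|\chi_F\|_{\hat M_0}\lesssim|T^\pm|^{-1/2}$. The function $P_0\dv z_a$ has zero mean on $\omega_a$, and the elements of $\omega_a$ are connected through the interior facets containing $a$. Using a spanning tree, we find $y_a\in\operatorname{span}\{\chi_F:F\ni a\}\subset\hat U_a\cap\hat U_0$ with $\dv y_a=P_0\dv z_a$ and $\|y_a\|_{\hat M_0}\lesssim\|z_a\|_{\hat M_0}$. Set
\[
z_0'=z_0+\sum_ay_a,\qquad z_a'=z_a-y_a-E(I-P_0)\Big(\dv z_a-\frac{1_{\omega_a}}{d+1}\dv z\Big).
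\]
Since $\dv z_0$ is piecewise constant, the terms containing $E$ sum to zero. Hence $z=z_0'+\sum_az_a'$, and this decomposition is still stable with respect to $\hat M_0$. Finally,
\[
\dv z_a'=\frac{1_{\omega_a}}{d+1}(I-P_0)\dv z,\qquad\dv z_0'=P_0\dv z,
\]
so it is stable with respect to $\hat M_\eta$, uniformly in $\eta\ge0$.
\end{proof}

\end{document}
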